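\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\tO}{\tilde{\Omega}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\fp}{\hat{f}_{\mathrm{priv}}}
\newcommand{\Tp}{\hat{T}_{\mathrm{priv}}}
\DeclareMathOperator*{\argmin}{argmin}

\title{On the Private Estimation of Smooth Transport Maps\\ Without Chaining}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $\alpha$-smooth optimal transport map in dimension $d$ can be estimated from $n$ samples under $\epsilon$-differential privacy by a noisy minimization of the empirical semi-dual. Lalanne, Iutzeler, Loubes and Chhor bounded the squared $L^2$ error of this estimator by $n^{-1}\vee n^{-\frac{2\alpha}{2\alpha-2+d}}\vee(n\epsilon)^{-\frac{2\alpha}{2\alpha+d}}$, up to logarithms, using the localized empirical process analysis of H\"utter and Rigollet. We give a short, self-contained proof of their theorem. Once the target sample is pulled back by the true map, the empirical semi-dual becomes a linear function of the potential plus a term comparable to the in-sample squared error. Bessel's inequality controls the first term, and a truncation controls the second. The same proof removes the logarithmic factors from the non-private rate when $d\ge3$.
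\end{abstract}

\section{Introduction}

Let $P$ be a probability measure with a density on $[0,1]^d$, let $T_0$ be the gradient of a convex function, and let $Q$ be the image of $P$ under $T_0$. Among all maps sending $P$ to $Q$, the map $T_0$ has the least quadratic cost \citep{brenier}. The statistical problem is to recover it from two independent i.i.d.\ samples
\[
X_1,\dots,X_n\sim P\qquad\text{and}\qquad Y_1,\dots,Y_n\sim Q .
\]
For smooth $T_0$, \citet{hr} do so by minimizing the empirical semi-dual over a wavelet space of resolution $J$.

When the samples describe individuals, one may also require differential privacy \citep{dmns}. \citet{lilc} achieve it by minimizing a noisy version of the same objective over a finite covering. Their main result (Theorem~4.3 there) bounds the risk of this estimator by a multiple of
\begin{equation}\label{eq:main}
R^2 2^{-2J\alpha}+\frac{J2^{J(d-2)}\ln n}{n}+\frac1n+\frac{2^{Jd}\ln(n\epsilon)}{n\epsilon}.
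\end{equation}
The hard term is the second one, since the wavelet space has dimension of order $2^{Jd}$ and not $2^{J(d-2)}$. To obtain it, they modify the start of the argument of \citet{hr} and refer to that article for the rest. That argument localizes the estimator, bounds by chaining the empirical processes indexed by the potentials and by their Fenchel--Legendre transforms, and applies a concentration inequality for suprema.

This article proves \eqref{eq:main} without these steps. An exact identity eliminates the Fenchel--Legendre transform before any probability is used. What remains resembles least squares regression with a random design.

\subsection{Contributions}

\begin{itemize}
\item \textbf{An Elementary Risk Decomposition.} We bound the risk of any approximate minimizer of the empirical semi-dual over the admissible potentials of any finite-dimensional space (Lemma~\ref{lem:risk}). The stochastic error depends on the space only through its dimension.
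\item \textbf{A Short Proof of the Upper Bound.} We deduce \eqref{eq:main} for the estimator of \citet{lilc}, in every dimension and with no upper limit on $J$ or $\epsilon$ (Theorem~\ref{thm:main}). No lemma of that article or of \citet{hr} is invoked. We quote only the existence of Daubechies wavelets and Whitney's extension theorem, both for the bias.
\item \textbf{Fewer Logarithms.} \citet{hr} conjectured that the logarithmic factors in their upper bound are superfluous. Corollary~\ref{cor:rate} confirms this for $d\ge3$.
\end{itemize}
The minimax lower bound of \citet{lilc} is a separate result, which we do not revisit.

\subsection{Related Work}

\paragraph{Semi-Dual Estimators.}
The closest works are \citet{lilc} and \citet{hr}, from which we take the model, the estimator and the treatment of the bias and of the privacy noise. \citet{dnp} extend the non-private theory to general function classes. Their sharpest rates hold up to logarithms and use covering numbers of both the potentials and their conjugates. See \citet{bmw} for a survey.

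\paragraph{Plug-in Estimators.}
Another approach estimates $P$ and $Q$ first and then applies a stability bound for transport maps \citep{dgs,mbnw,bm}. In this way, \citet{lril} obtain a better privacy term, which is near optimal in their model. They study a different estimator and assume that both densities are H\"older smooth, so their theorem does not imply \eqref{eq:main}. Here the density of $P$ need not even be continuous.

\paragraph{Origin of the Tools.}
The pointwise bounds \eqref{eq:gap} are the computation behind the stability estimate of \citet[Proposition~10]{hr}, where they are integrated against $P$. We integrate them against the pulled-back sample. Moving one sample by the true map is also a device of the plug-in literature cited above. Lemma~\ref{lem:linear} combines the trace argument of \citet{fan} with a Fourier computation familiar from optimal matching \citep{bl}. Lemma~\ref{lem:norm} follows the principle that lower bounds on empirical norms are easier than two-sided ones \citep{mendelson}. Our contribution is to reduce the semi-dual analysis to these two estimates.

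\subsection{Notation}

We set $\Omega=[0,1]^d$, $\tO=[-1,2]^d$ and $\N=\{0,1,\dots\}$. We write $\mu g=\int g\,d\mu$, $\|\cdot\|$ for the Euclidean norm, and $\|\cdot\|_\infty$ for the supremum norm on $\tO$. A $\delta$-covering of a set is a subset that comes within distance $\delta$ of each of its points. Unless stated otherwise, $\lesssim$ hides constants that depend only on $d$, $M$, $\alpha$ and the wavelet basis. We assume $n\ge2$ and $n\epsilon\ge2$ throughout.

\section{Smooth Transport Maps Estimation}\label{sec:problem}

This section recalls the model and states the risk decomposition. Privacy plays no role in it.

\subsection{Model and Smoothness}

Fix $\alpha>1$, $R>1$ and $M>2$, with $M\ge\sqrt d$.\footnote{This convention is implicit in \citet{lilc}. Their lower bound needs the identity to be admissible, which forces $M\ge2\sqrt d$, and their class $\X(2M)$ is empty if $d>29M^3$. We use it only to get $|f_0|\le2M^2$. Increasing $M$ enlarges the model.}

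\begin{definition}[Admissible distributions and maps]
The class $\mathcal M$ consists of the probability measures on $\Omega$ with a density between $1/M$ and $M$. The class $\mathcal T_\alpha$ consists of the gradient maps $T=\nabla f$ on $\tO$ that send $\Omega$ into itself, have H\"older norm $\|T\|_{C^\alpha(\tO)}\le R$, and satisfy $\|T\|\le M$ and $\frac1M\preceq\nabla^2f\preceq M$ on $\tO$.
\end{definition}

\begin{definition}[Admissible potentials]
The class $\X(M)$ consists of the $f\in C^2(\tO)$ that satisfy $|f|\le2M^2$, $\|\nabla f\|\le M$ and $\frac1M\preceq\nabla^2f\preceq M$ on $\tO$.
\end{definition}

From now on $P\in\mathcal M$ and $T_0=\nabla f_0\in\mathcal T_\alpha$. We normalize $f_0(0)=0$, so that $f_0\in\X(M)$. The pointwise error of a candidate $f\in\X(2M)$ is
\[
\phi_f(x)=\|\nabla f(x)-T_0(x)\| ,
\]
and its loss is $P\phi_f^2$. The function $\phi_f$ is bounded by $3M$ and is $3M$-Lipschitz.

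\subsection{Empirical Semi-Dual}

With $f^*(y)=\sup_{x\in\tO}\{\langle x,y\rangle-f(x)\}$, the empirical semi-dual is
\[
\hat S(f)=\frac1n\sum_{i=1}^nf(X_i)+\frac1n\sum_{i=1}^nf^*(Y_i).
\]
For the analysis, we may write $Y_i=T_0(Z_i)$, where $Z_1,\dots,Z_n$ is a second i.i.d.\ sample from $P$, independent of the first. Let $P_n$ and $P_n'$ be the empirical measures of the $X_i$ and of the $Z_i$. Define the Fenchel--Young gap
\[
G_f(x)=f(x)+f^*(T_0(x))-\langle x,T_0(x)\rangle .
\]

\begin{lemma}[Splitting of the semi-dual]\label{lem:split}
For every $f\in\X(2M)$,
\begin{equation}\label{eq:split}
\hat S(f)=(P_n-P_n')f+P_n'G_f+\frac1n\sum_{i=1}^n\langle Z_i,Y_i\rangle ,
\end{equation}
and, at every point of $\Omega$,
\begin{equation}\label{eq:gap}
\frac{1}{5M}\,\phi_f^2\le G_f\le M\phi_f^2 .
\end{equation}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:split}.
\end{proof}

The first term of \eqref{eq:split} is linear in $f$, the second is comparable to the in-sample loss $P_n'\phi_f^2$, and the third does not depend on $f$. We therefore never need to control the fluctuations of $f^*$.

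\subsection{Wavelet Approximation}

Let $V_J$ be spanned by the restrictions to $\tO$ of the wavelets of level at most $J$, in a compactly supported and sufficiently smooth basis. The following standard lemma is all that we need from wavelets.

\begin{lemma}[Bias]\label{lem:bias}
We have $\dim V_J\lesssim2^{Jd}$. There is a constant $J_0\ge1$, which also depends on $R$, such that for each $J\ge J_0$ some $\bar f_J\in V_J\cap\X(2M)$ satisfies $P\phi_{\bar f_J}^2\lesssim R^22^{-2J\alpha}$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:wavelets}.
\end{proof}

\subsection{Towards the Analysis of an Approximate Minimizer}

Let $K\ge1$, let $V\subset C^2(\tO)$ be any vector space of dimension at most $K^d$, and suppose that $\F=V\cap\X(2M)$ is nonempty. Set
\[
v(K)=\begin{cases}1&\text{if }d=1,\\ \ln(2K)&\text{if }d=2,\\ K^{d-2}&\text{if }d\ge3,\end{cases}
\qquad\qquad
\rho_n(K)=\Big(\frac{\ln n}{n}\Big)^{2/d}\Big(1\wedge\frac{K^d\ln n}{n}\Big).
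\]

The first estimate concerns the linear term. It gains a factor $K^{-2}$ over the dimension, because a function of frequency $K$ is $K$ times smaller than its gradient.

\begin{lemma}[Linear term]\label{lem:linear}
There is a random variable $W\ge0$ with $\E W^2\lesssim v(K)/n$ such that
\[
|(P_n-P_n')u|\le W\,\|\nabla u\|_{L^2(P)}\qquad\text{for all }u\in V .
\]
\end{lemma}
\begin{proof}
See Appendix~\ref{app:linear}.
\end{proof}

The second estimate passes from the in-sample loss to the true loss.

\begin{lemma}[In-sample loss]\label{lem:norm}
We have
\[
\E\sup_{f\in\F}\big(P\phi_f^2-12P_n'\phi_f^2\big)\lesssim\rho_n(K)+\frac1n .
\]
\end{lemma}
\begin{proof}
See Appendix~\ref{app:norm}.
\end{proof}

Together with \eqref{eq:split}, they give the risk decomposition.

\begin{lemma}[Risk decomposition]\label{lem:risk}
Let $\bar f\in\F$ be deterministic. Let $\hat f\in\F$ and $U\ge0$ be random, with $\hat S(\hat f)\le\hat S(\bar f)+U$ almost surely. Then
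\[
\E\,P\phi_{\hat f}^2\lesssim P\phi_{\bar f}^2+\frac{v(K)}{n}+\rho_n(K)+\E U .
\]
\end{lemma}
\begin{proof}
See Appendix~\ref{app:risk}.
\end{proof}

\section{Private Estimator}

This section recalls the estimator of \citet{lilc} and why it is private.

\subsection{Differential Privacy}

Two datasets in $\Omega^{2n}$ are neighbors if they differ in at most one of their $2n$ points.

\begin{definition}[\citealp{dmns}]
A randomized mechanism is $\epsilon$-differentially private ($\epsilon$-DP) if replacing the dataset by a neighbor multiplies the probability of any measurable set of outputs by at most $e^\epsilon$.
\end{definition}

\subsection{Noisy Semi-Dual Estimator}

Let $C_{J,M}$ be a deterministic finite subset of $V_J\cap\X(2M)$, of cardinality $N$. Attach to each $f\in C_{J,M}$ an independent Laplace variable $L_f$, of density $\frac12e^{-|s|}$, and set
\begin{equation}\label{eq:est}
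\fp=\argmin_{f\in C_{J,M}}\big\{\hat S(f)+\lambda L_f\big\},\qquad
\Tp=\nabla\fp,\qquad
\lambda=\frac{32M^2\vee36d}{n\epsilon}.
\end{equation}
This is the report noisy max mechanism \citep{dr}, and the usual argument applies.

\begin{theorem}[Privacy]
The pair $(\fp,\Tp)$ is $\epsilon$-DP.
\end{theorem}
\begin{proof}
Each candidate $f$ satisfies $|f|\le8M^2$, and $f^*$ is $2\sqrt d$-Lipschitz. Passing to a neighbor thus moves $\hat S(f)$ by at most $(16M^2\vee2d)/n\le\lambda\epsilon/2$. Given the other noise variables, and up to a null event, $f$ is selected exactly when $L_f$ is below the threshold $\min_{g\ne f}\{L_g+(\hat S(g)-\hat S(f))/\lambda\}$. This threshold moves by at most $\epsilon$. Such a shift multiplies the Laplace density, and hence its distribution function, by at most $e^\epsilon$. Integrating over the other noise variables concludes.
\end{proof}

\section{Statistical Upper Bound}\label{sec:upper}

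It remains to choose $C_{J,M}$ and to apply Lemma~\ref{lem:risk}.

\subsection{Covering Construction}

We let $C_{J,M}$ be any $\delta$-covering of $V_J\cap\X(2M)$ for $\|\cdot\|_\infty$ such that
\begin{equation}\label{eq:cover}
\delta\lesssim\frac{2^{Jd/2}}{n\epsilon}\qquad\text{and}\qquad\ln N\lesssim2^{Jd}\ln(n\epsilon).
\end{equation}
These are the resolution and the size chosen by \citet{lilc}. Such coverings exist: for $\delta=2^{Jd/2}/(n\epsilon)$, Lemma~\ref{lem:volume} provides one with $N\le(1+16M^2n\epsilon)^{\dim V_J}$.

\subsection{Main Result}

\begin{theorem}[Theorem~4.3 of \citealp{lilc}]\label{thm:main}
Let $P\in\mathcal M$, $T_0\in\mathcal T_\alpha$ and $J\ge J_0$. Under \eqref{eq:cover}, the estimator \eqref{eq:est} satisfies
\[
\E\int\|\Tp-T_0\|^2\,dP\lesssim R^22^{-2J\alpha}+\frac{J2^{J(d-2)}\ln n}{n}+\frac1n+\frac{2^{Jd}\ln(n\epsilon)}{n\epsilon}.
\]
\end{theorem}
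\begin{proof}
See Appendix~\ref{app:main}.
\end{proof}

The proof gives slightly more than this statement, which shows in the logarithmic factors once $J$ is tuned.

\begin{corollary}\label{cor:rate}
Let the constants also depend on $R$. For a suitable $J$,
\[
\E\int\|\Tp-T_0\|^2\,dP\lesssim r_n+\Big(\frac{\ln(n\epsilon)}{n\epsilon}\Big)^{\frac{2\alpha}{2\alpha+d}},
\qquad
r_n=\begin{cases}n^{-1}&\text{if }d=1,\\ n^{-1}\ln n&\text{if }d=2,\\ n^{-\frac{2\alpha}{2\alpha-2+d}}&\text{if }d\ge3.\end{cases}
\]
Likewise, for a suitable $J$, the non-private estimator of \citet{hr}, which minimizes $\hat S$ over $V_J\cap\X(2M)$, has risk $\lesssim r_n$.
\end{corollary}
\begin{proof}
See Appendix~\ref{app:rate}.
\end{proof}

\section{Conclusion}

The upper bound for the noisy semi-dual estimator follows from the identity \eqref{eq:split}, a variance computation and a one-sided deviation bound. Privacy enters only through the expected optimization error $\E U$, so Lemma~\ref{lem:risk} applies to any other private optimizer of the semi-dual over $\F$. We do not know whether such an optimizer can match the term $(n\epsilon)^{-\frac{2\alpha}{\alpha-1+d}}$ in the lower bound of \citet{lilc}.

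\appendix

\section{Details on the Wavelet Approximation}\label{app:wavelets}

Tensor products of Daubechies wavelets of high enough order form an orthonormal basis of $L^2(\R^d)$ whose elements of level $j\ge0$ have the following properties \citep{daub}.
\begin{itemize}
\item Their supports have diameter $\lesssim2^{-j}$. Each point lies in $\lesssim1$ of these supports, and $\lesssim2^{jd}$ of them meet $\tO$.
\item They are of class $C^2$, and their derivatives of order $s\le2$ are $\lesssim2^{j(d/2+s)}$ in absolute value.
\item If $j\ge1$, they are orthogonal to the polynomials of degree at most $\lceil\alpha\rceil$.
\end{itemize}
The boundary-corrected basis of $L^2(\tO)$ of \citet{cdv} has the same properties and may be used instead.

We also use Whitney's extension theorem \citep[Chapter~VI, Theorem~4]{stein}. For $k\in\N$ and $0<\theta\le1$, it extends any function of class $C^{k,\theta}$ on a cube to $\R^d$, while multiplying its norm by at most a constant.

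\begin{proof}[Proof of Lemma~\ref{lem:bias}]
The first property gives $\dim V_J\lesssim2^{Jd}$. With $k=\lceil\alpha\rceil$ and $\theta=\alpha+1-k$, the $C^{k,\theta}$ norm of $f_0$ is $\lesssim R$. Extend $f_0$ to $\R^d$ and multiply it by a fixed smooth cutoff equal to $1$ on $\tO$. Subtracting a Taylor polynomial of degree $k$ on the support of each wavelet shows that the coefficients of level $j\ge1$ are $\lesssim R2^{-j(\alpha+1+d/2)}$ in absolute value.

Let $\bar f_J$ be the expansion up to level $J$, restricted to $\tO$. For $s\le2$, the derivatives of order $s$ of $f_0-\bar f_J$ are then uniformly bounded by a multiple of
\[
\sum_{j>J}R2^{-j(\alpha+1-s)}\lesssim R2^{-J(\alpha+1-s)} .
\]
The case $s=1$ is the claimed error bound. Since $\alpha>1$ and $f_0\in\X(M)$, the three cases together give $\bar f_J\in\X(2M)$ once $R2^{-J(\alpha-1)}$ is below a small constant. This defines $J_0$.
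\end{proof}

\section{Technical Tools}

Both facts below are classical.

\begin{lemma}\label{lem:volume}
In a normed space of dimension $D$, any subset of a ball of radius $r$ has an $\eta$-covering with at most $(1+2r/\eta)^D$ points.
\end{lemma}
\begin{proof}
Take a maximal $\eta$-separated subset. The open balls of radius $\eta/2$ around its points are disjoint and lie in a ball of radius $r+\eta/2$. Compare volumes.
\end{proof}

\begin{lemma}\label{lem:exp}
If $\psi:\Omega\to[0,1]$ is measurable, then $\E\exp\big(\frac n2(P\psi-2P_n'\psi)\big)\le1$.
\end{lemma}
\begin{proof}
Since $e^{-s}\le1-s/2$ on $[0,1]$, independence gives $\E e^{-nP_n'\psi}\le(1-P\psi/2)^n\le e^{-nP\psi/2}$.
\end{proof}

\section{Proofs of Section~\ref{sec:problem}}

\subsection{Proof of Lemma~\ref{lem:split}}\label{app:split}

Averaging $f^*(Y_i)=G_f(Z_i)-f(Z_i)+\langle Z_i,Y_i\rangle$ over $i$ gives \eqref{eq:split}. Now fix $x\in\Omega$ and let $g=T_0(x)-\nabla f(x)$. By the definition of $f^*$,
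\[
G_f(x)=\sup_{h:\,x+h\in\tO}\Big\{\langle g,h\rangle-\big[f(x+h)-f(x)-\langle\nabla f(x),h\rangle\big]\Big\}.
\]
By Taylor's formula, the square bracket lies between $\|h\|^2/(4M)$ and $M\|h\|^2$. The first bound gives $G_f(x)\le M\|g\|^2$. The choice $h=g/(3M)$ is allowed because $\|h\|\le1$, and with the second bound it gives $G_f(x)\ge\frac2{9M}\|g\|^2\ge\frac1{5M}\|g\|^2$. \qed

\subsection{Proof of Lemma~\ref{lem:linear}}\label{app:linear}

Choose $u_1,\dots,u_D\in V$, with $D\le K^d$, whose gradients form an orthonormal basis of $\{\nabla u:u\in V\}$ in $L^2(\Omega;\R^d)$, for Lebesgue measure. On $\Omega$, each $u\in V$ equals a constant plus $\sum_j\beta_ju_j$, where $\sum_j\beta_j^2=\int_\Omega\|\nabla u\|^2\le M\|\nabla u\|_{L^2(P)}^2$. Since $P_n-P_n'$ vanishes on constants, Cauchy--Schwarz gives the claimed inequality with
\[
W^2=M\sum_j\big((P_n-P_n')u_j\big)^2,\qquad\text{for which}\qquad\E W^2=\frac{2M}n\sum_j\Var_P(u_j).
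\]

Let $c_k(x)\propto\prod_i\cos(\pi k_ix_i)$, $k\in\N^d$, be the orthonormal cosine basis of $L^2(\Omega)$. The normal derivative of $c_k$ vanishes on $\partial\Omega$, so integration by parts gives
\[
\int_\Omega\langle\nabla u,\nabla c_k\rangle=\pi^2\|k\|^2\int_\Omega u\,c_k\qquad\text{for all }u\in C^1(\Omega).
\]
It follows that the fields $w_k=\nabla c_k/(\pi\|k\|)$, $k\ne0$, are orthonormal, and that the numbers $a_{jk}=\int_\Omega\langle\nabla u_j,w_k\rangle$ equal $\pi\|k\|\int_\Omega u_jc_k$. Bessel's inequality, applied to each of the families $(w_k)$ and $(\nabla u_j)$, gives
\[
\sum_ka_{jk}^2\le1\qquad\text{and}\qquad\sum_ja_{jk}^2\le1 .
\]
We have $\Var_P(u_j)\le M\int_\Omega(u_j-\int_\Omega u_j)^2$. Apply Parseval's identity, then use the second Bessel bound for $\|k\|\le K$ and the first for $\|k\|>K$:
\[
\sum_j\Var_P(u_j)\le\frac M{\pi^2}\sum_j\sum_{k\ne0}\frac{a_{jk}^2}{\|k\|^2}
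\lesssim\sum_{0<\|k\|\le K}\frac1{\|k\|^2}+\frac D{K^2}
\lesssim\sum_{1\le\ell\le K}\ell^{d-3}+K^{d-2}.
\]
The right-hand side is $\lesssim v(K)$. \qed

\subsection{Proof of Lemma~\ref{lem:norm}}\label{app:norm}

Partition $\Omega$ into $m^d$ cubes of side $1/m$, where $m=1\vee\lfloor(n/(8M\ln n))^{1/d}\rfloor$. On each cube, every $\phi_f$ oscillates by at most
\[
t=3M\sqrt d/m\lesssim(\ln n/n)^{1/d}.
\]
We cut $\phi_f$ at height $t$. Since $\phi_f=(\phi_f-t)_++\phi_f\wedge t$,
\[
P\phi_f^2-12P_n'\phi_f^2\le
2\underbrace{\big[P(\phi_f-t)_+^2-4P_n'\phi_f^2\big]}_{A_f}
+2\underbrace{\big[P(\phi_f\wedge t)^2-2P_n'(\phi_f\wedge t)^2\big]}_{B_f}.
\]

\paragraph{The part above $t$.}
With probability at least $1-1/n$, every cube $I$ satisfies $P(I)\le4P_n'(I)$. This is trivial if $m=1$. Otherwise there are at most $n$ cubes, each with $nP(I)\ge8\ln n$. By Markov's inequality and Lemma~\ref{lem:exp} with $\psi=\mathbf 1_I$, a given cube fails with probability at most $e^{-nP(I)/4}\le n^{-2}$.

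On a cube $I$ we have $(\phi_f-t)_+\le\inf_I\phi_f$. Hence, on the event above and for all $f\in\F$,
\[
P(\phi_f-t)_+^2\le\sum_IP(I)\inf_I\phi_f^2\le4P_n'\phi_f^2 ,
\]
that is, $A_f\le0$. As $A_f\le9M^2$ always, $\E\sup_fA_f\le9M^2/n$.

\paragraph{The part below $t$.}
Apply Lemma~\ref{lem:volume} to $\{\nabla f:f\in\F\}$ with the supremum norm and $\eta=1/n$. This gives a set $\mathcal N\subset\F$ with $\ln\#\mathcal N\le K^d\ln(1+4Mn)$ such that each $\phi_f$ is uniformly within $1/n$ of some $\phi_g$, $g\in\mathcal N$. For such a pair, $|B_f-B_g|\le18M/n$. Jensen's inequality and Lemma~\ref{lem:exp} with $\psi=(\phi_g\wedge t)^2/t^2$ give
\[
\E\max_{g\in\mathcal N}B_g\le\frac{2t^2}n\ln\sum_{g\in\mathcal N}\E\exp\Big(\frac{nB_g}{2t^2}\Big)\le\frac{2t^2}n\ln\#\mathcal N\lesssim t^2\,\frac{K^d\ln n}n .
\]
Since also $B_f\le t^2$ always, $\E\sup_fB_f\lesssim\rho_n(K)+1/n$. Adding the two parts concludes. \qed

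\subsection{Proof of Lemma~\ref{lem:risk}}\label{app:risk}

By \eqref{eq:split}, the hypothesis reads $P_n'G_{\hat f}\le P_n'G_{\bar f}+(P_n-P_n')(\bar f-\hat f)+U$. By \eqref{eq:gap} and Lemma~\ref{lem:linear}, it implies
\[
\frac1{5M}P_n'\phi_{\hat f}^2\le MP_n'\phi_{\bar f}^2+W\,\|\nabla\hat f-\nabla\bar f\|_{L^2(P)}+U .
\]
Set $a^2=\E P\phi_{\hat f}^2\le9M^2$, $b^2=P\phi_{\bar f}^2$ and $\sigma^2=\E W^2$, and take expectations. As $\bar f$ is deterministic, $\E P_n'\phi_{\bar f}^2=b^2$. By the Cauchy--Schwarz and triangle inequalities, the term containing $W$ has expectation at most $\sigma(a+b)$. Lemma~\ref{lem:norm} then gives, for a constant $C$,
\[
a^2\le C\Big(b^2+\sigma(a+b)+\E U+\rho_n(K)+\frac1n\Big).
\]
We conclude with $C\sigma a\le(a^2+C^2\sigma^2)/2$, $\sigma b\le\sigma^2+b^2$ and $\sigma^2+1/n\lesssim v(K)/n$. \qed

\section{Proofs of Section~\ref{sec:upper}}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

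Take $\bar f_J$ from Lemma~\ref{lem:bias}, and $g\in C_{J,M}$ with $\|g-\bar f_J\|_\infty\le\delta$. The suprema defining $g^*$ and $\bar f_J^*$ also differ by at most $\delta$, so $\hat S(g)\le\hat S(\bar f_J)+2\delta$. Comparing $\fp$ with $g$ in \eqref{eq:est} gives
\[
\hat S(\fp)\le\hat S(\bar f_J)+U,\qquad U=2\delta+2\lambda\max_{f\in C_{J,M}}|L_f| .
\]
By a union bound, $\E\max_f|L_f|\le\int_0^\infty(1\wedge Ne^{-s})\,ds=1+\ln N$. Hence \eqref{eq:cover} and Lemma~\ref{lem:risk}, with $V=V_J$ and $K$ a constant multiple of $2^J$, yield
\begin{equation}\label{eq:sharp}
\E\int\|\Tp-T_0\|^2\,dP\lesssim R^22^{-2J\alpha}+\frac{v(K)}n+\rho_n(K)+\frac{2^{Jd}\ln(n\epsilon)}{n\epsilon}.
\end{equation}
In every dimension, $v(K)\lesssim1+J2^{J(d-2)}$. If $d=1$, then $\rho_n(K)\le(\ln n/n)^2\le1/n$. If $d\ge2$, then $1\wedge s\le s^{1-2/d}$ for $s>0$, so $\rho_n(K)\le K^{d-2}\ln n/n$. The theorem follows. \qed

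\subsection{Proof of Corollary~\ref{cor:rate}}\label{app:rate}

Choose $J\ge J_0$ with
\[
2^J\asymp n^{\frac1{2\alpha-2+d}}\wedge\Big(\frac{n\epsilon}{\ln(n\epsilon)}\Big)^{\frac1{2\alpha+d}} .
\]
Direct substitution bounds the first, second and fourth terms of \eqref{eq:sharp} by the claimed rate. For the third term, $\rho_n(K)\le r_n$ if $d\le2$. If $d\ge3$, then
\[
\rho_n(K)\le\frac{K^{d-2}}n\Big(\frac{K^d\ln n}n\Big)^{2/d}\ln n\lesssim\frac{K^{d-2}}n=\frac{v(K)}n,
\]
because $K^d/n\lesssim n^{-\frac{2\alpha-2}{2\alpha-2+d}}$ and $\alpha>1$.

For the non-private estimator, Lemma~\ref{lem:risk} applies with $U=0$. This gives \eqref{eq:sharp} without its last term, and the same computation with $2^J\asymp n^{1/(2\alpha-2+d)}$ concludes. \qed

\end{document}
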